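\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rmk}{\begin{remark}\rm}{\end{remark}}
\newenvironment{prf}{\noindent{\it Proof. }}{\hfill$\Box$\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
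\newcommand{\bL}{\bar\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\rv}{\rho^\vee}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title{Scalar Lax Operators for the Drinfeld-Sokolov Hierarchies\\ of All Simple Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Wu and Zhang wrote the full Drinfeld-Sokolov hierarchy of type $D_n$ as a system of scalar Lax equations, and identified it with the bilinear equations of Date, Jimbo, Kashiwara and Miwa. We carry these results beyond the classical types. For every simple Lie algebra, $F_4$, $E_6$, $E_7$ and $E_8$ included, we express all flows, the Hamiltonians and the tau structure through the fractional powers of one scalar pseudo-differential operator of the usual kind (two for $D_{2m}$), whose coefficients generate the algebra of unknown functions. In the simply laced cases we express its eigenfunction through the tau function. For every minuscule module we prove that the hierarchy is equivalent to an explicit bilinear equation of KP type, which gives such equations for $E_6$ and $E_7$.
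\end{abstract}

\tableofcontents

\section{Introduction}

Drinfeld and Sokolov \cite{DS} attached an integrable hierarchy to each affine Lie algebra with a marked vertex of its Dynkin diagram. We consider the untwisted affinization of a simple Lie algebra $\g$ and the vertex $c_0$, and speak of the Drinfeld-Sokolov hierarchy of $\g$. In types A-D-E its tau functions include the partition functions of the quantum theory of simple singularities \cite{FJR}.

The hierarchy is defined by matrices that depend on a spectral parameter. For $\g=\mathfrak{sl}_h$ these can be traded for one differential operator $L=D^h+\cdots$, $D=\mathrm{d}/\mathrm{d}x$, and then
\begin{equation}\label{GD}
\frac{\p L}{\p t_k}=[(L^{k/h})_+,L],\qquad
\frac{\p^2\log\tau}{\p x\,\p t_k}=\res L^{k/h}.
\end{equation}
The eigenfunction of $L$ is a quotient of two values of $\tau$, and the whole hierarchy is encoded in a reduction of the KP bilinear equation \cite{DJKM}.

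Scalar operators for the other classical algebras were also found in \cite{DS}. In type $D_n$ the operator is
\begin{equation}\label{LD}
L=D^{2n-2}+\sum_{i=1}^{n-1}D^{-1}\bigl(u^iD^{2i-1}+D^{2i-1}u^i\bigr)+D^{-1}u^nD^{-1}u^n ,
\end{equation}
and its ordinary fractional powers produce only $n-1$ of the $n$ series of flows. Liu, Wu and Zhang \cite{LWZ} obtained the last series from a square root of $L$ that has infinitely many positive powers of $D$. This root lives over a completed algebra of differential polynomials in which $u^n$ is invertible. They also identified the hierarchy with the $(2n-2,2)$-reduction of the two-component BKP hierarchy.

For general $\g$, the tau function and its relation to the Kac-Wakimoto equations \cite{KW} are now understood by matrix methods \cite{HM,Wu,BDY}. The scalar theory has been extended to all nilpotent elements of the classical algebras \cite{DSKV18}, and the multicomponent KP type hierarchies and their reductions are treated for the classical algebras in \cite{CDSKV,KvdL}. The quasideterminant of \cite{DSKV18} is defined in any module, but Lax equations are derived there for the classical algebras, and the general theory of \cite{DSKV22} concerns flows of the form \eqref{GD}. The algebra $G_2$ can be handled inside $B_3$. To our knowledge no scalar Lax representation has been given for $F_4$, $E_6$, $E_7$ or $E_8$, and no bilinear equation of KP type for $E_6$ or $E_7$.

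The aim of this paper is to supply them by a construction that is the same for all types. Write the matrix Lax operator in a $\g$-module $V$ as $D-I-q-\ld E$. We replace the number $\ld$ by a scalar pseudo-differential operator $L$, which has the Coxeter number $h$ as its order and acts \emph{from the right}. That is, we look for $L$, a column $S$ and a row $T$ such that
\[
(D-I-q)S=ESL,\qquad T(D-I-q)=LTE .
\]
After normalization, a suitable weight of $V$ determines exactly one solution. Unless $\g=D_{2m}$, the module and the weight can be chosen so that the coefficients of $L$ generate all unknown functions, and so that the full hierarchy reads
\begin{equation}\label{intro-lax}
c_k\frac{\p L}{\p t_k}=[\Pi(L^{k/h}),L],\qquad
\Pi(X)=\sum_{m\ge0}v^*\pr\res\bigl(SXL^{-m-1}T\bigr)\,SL^m .
\end{equation}
Here $k$ runs over all positive exponents, $c_k\ne0$ are constants, $v^*$ is the highest weight coordinate on $V$, $\pr$ is the projection $\End V\to\g$, and the sum is finite. For $D_{2m}$ two operators are used. This is our main result, Theorem \ref{thm-main}.

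The Hamiltonians are multiples of $\int\res L^{k/h}\,\mathrm{d}x$, and the second formula of \eqref{GD} persists in the form \eqref{tau-res}. All coefficients are differential polynomials, so in type $D_n$ we need neither a completion nor the condition $u^n\ne0$. The price of this generality is that $L$ is given by a recursion instead of a closed formula, and that $\Pi(X)$ need not be a differential operator. In the simply laced cases we also obtain the Sato formula for the eigenfunction of $L$ (Theorem \ref{thm-sato}) and, except for $E_8$, a bilinear equation of KP type that is equivalent to the hierarchy (Theorem \ref{thm-bil}).

Several ingredients come from earlier work. Letting pseudo-differential operators act on a part of $V((\ld^{-1}))$ is the method of \cite{DS,LWZ}. Hamiltonians were obtained by diagonalizing a matrix pseudo-differential operator in \cite{FHM}, and diagonalization of the linear problem in a module is used for WKB analysis in \cite{IZ}. Maximal eigenvalues of the cyclic element appear in \cite{MRV}. The proof of Theorem \ref{thm-bil} uses the idea of the coset construction \cite{GKO}.

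The paper is arranged as follows. In Section 2 we select the weights. In Section 3 we construct $L$, its flows and their Hamiltonians, and in Section 4 we identify these flows with those of Drinfeld and Sokolov. Section 5 deals with wave functions and bilinear equations, and Section 6 sums up.

\section{Weights and pseudo-differential operators}

\subsection{Notations}

Let $\g$ be a complex simple Lie algebra of rank $n$, with Coxeter number $h$ and exponents $m_1,\dots,m_n$. The invariant form $(\cdot|\cdot)$ is normalized so that long roots have square length $2$. Fix a Cartan subalgebra $\fh$ and simple root vectors $e_i$. Let $\g=\bigoplus\g^k$ be the gradation by $\ad\rv$, where $\rv\in\fh$ and $[\rv,e_i]=e_i$. Put
\[
\fb=\g^{\le0},\quad \fn=\g^{<0},\quad I=\sum_{i=1}^n e_i,\quad 0\ne E\in\g^{1-h},\quad \Ld=I+\ld E,
\]
and note that $[\fn,E]=0$. The principal gradation of $\g[\ld,\ld^{-1}]$ is given by $\deg\ld=h$. We write $\bar X=X|_{\ld=1}$. If $X$ has degree $k$, then
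\begin{equation}\label{homog}
X|_{\ld=z^h}=z^k\,z^{-\rv}\bar X\,z^{\rv}.
\end{equation}
We use two results of Kostant \cite{Ko1,Ko2}.
\begin{itemize}
\item[(K1)] The element $\bL$ is regular semisimple. On its centralizer $\fa$, the automorphism $\sigma=\exp(2\pi\sqrt{-1}\,\ad\rv/h)$ acts as a Coxeter element, with eigenvalues $\zeta^{m_i}$, where $\zeta=e^{2\pi\sqrt{-1}/h}$.
\item[(K2)] Two elements of $I+\fb$ on which all invariant polynomials agree are conjugate under $\exp\fn$.
\end{itemize}

Let $\fs=\bigoplus\fs^k$ be the centralizer of $\Ld$ in $\g[\ld,\ld^{-1}]$. The map $X\mapsto\bar X$ identifies $\fs^k$ with the $\zeta^k$-eigenspace of $\sigma$ in $\fa$. Choose a homogeneous basis $\Ld_j$ $(j\in J)$ of $\fs^{>0}$ with $\Ld_1=\Ld$, and write $|j|=\deg\Ld_j$. Different labels have different degrees unless $\g=D_{2m}$. Define $\Ld_{-j}\in\fs^{-|j|}$ by $(\Ld_i|\Ld_{-j})=h\delta_{ij}$ for $|i|=|j|$. For $\om\in\fa^*$ and $k>0$ we put
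\begin{equation}\label{Lom}
\Ld^\om_k=\sum_{|j|=k}\om(\bL_{-j})\,\Ld_j,\qquad\text{so that}\quad(\Ld^\om_k|X)=h\,\om(\bar X)\ \text{ for } X\in\fs^{-k}.
\end{equation}

Let $\mB$ be the algebra of differential polynomials in the coordinates of $q\in\fb$, with derivation $D$. A coordinate along $\g^{-d}$ has weight $d+1$, and $D$ raises weights by one. We use only the ordinary ring $\mD=\mB((D^{-1}))$ of pseudo-differential operators. For $X\in\mD$ we denote by $X_+$ its differential part and by $\res X$ the coefficient of $D^{-1}$. Recall that $\int\res[X,X']\,\mathrm{d}x=0$ in $\mB/D\mB$. The matrix Lax operator is
\[
\mL=D-\Ld-q=M-\ld E,\qquad M=D-I-q .
\]
It differs from the one in \cite{DS,LWZ} only by the signs of $q$ and of the generators.

Choose $\gamma_i\in\g^{-m_i}$ that span a complement of $[I,\fn]$ in $\fb$. By \cite{DS}, a unique gauge transformation $\mL\mapsto N\mL N^{-1}$ with $N\in\exp(\fn\otimes\mB)$ brings $q$ to the form $\sum u_i\gamma_i$. The element $u_i\in\mB$ has weight $m_i+1$, and $u_1,\dots,u_n$ freely generate the differential algebra $\mA$ of gauge invariants.

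\subsection{Admissible weights}

Let $V$ be a nontrivial finite-dimensional irreducible $\g$-module with highest weight $\varpi$, and put $\Delta=\varpi(\rv)$. Write $V=\bigoplus_{i=0}^{2\Delta}V_i$, where $\rv$ acts on $V_i$ by $\Delta-i$. Fix nonzero vectors $v_+\in V_0$ and $v_-\in V_{2\Delta}$, and let $v^*$ be the coordinate along $v_+$. Then $v^*$ and $v_-$ are invariant under $\exp\fn$. Unless stated otherwise, weights are taken with respect to $\fa$. A weight is extremal if it is conjugate to the highest one.

\begin{lemma}\label{lem-ext}
Let $\om$ be an extremal weight of $V$. There are a regular $K\in\fh$ and $N\in\exp\fn$ such that $\bL=N(I+K)N^{-1}$ and $\xi=Nv_+$ has weight $\om$. In particular $v^*\xi=1$.
\end{lemma}
\begin{prf}
Take $g$ in the simply connected group of $\g$ such that $g\fh g^{-1}=\fa$ and $gv_+$ has weight $\om$. Put $K=g^{-1}\bL g$. Since $K$ is regular, $I+K=N_KKN_K^{-1}$ for a unique $N_K\in\exp\g^{>0}$, and (K2) provides $N$. The element $g^{-1}NN_K$ centralizes $K$, so it lies in the maximal torus. Hence $Nv_+=NN_Kv_+$ is proportional to $gv_+$.
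\end{prf}

Let $\xi^*\in V^*$ be the covector of weight $-\om$ with $\xi^*\xi=1$. Denoting components in $V_i$ and $V_i^*$ by a subscript, put
\[
\xi(z)=\sum_iz^i\xi_i,\qquad \xi^*(z)=\sum_iz^{-i}\xi^*_i .
\]
By \eqref{homog}, for $X\in\fs^k$ and $\ld=z^h$ we have
\begin{equation}\label{eigen}
X\xi(z)=\om(\bar X)z^k\xi(z),\qquad \xi^*(z)X=\om(\bar X)z^k\xi^*(z).
\end{equation}

\begin{defn}
An extremal weight $\om$ of $V$ is \emph{admissible} if $\ka=\om(\bL)$ is a nonzero simple eigenvalue of $\bL$ on $V$. A family of admissible weights, possibly of different modules, is \emph{complete} if their $\sigma$-orbits span $\fa^*$.
\end{defn}
By \eqref{Lom}, a family is complete if and only if the elements $\Ld^\om_k$ span $\fs^k$ for every $k>0$.

\begin{lemma}\label{lem-complete}
Each module in the table has an admissible weight that forms a complete family by itself.
\[
\begin{array}{c|ccccccc}
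\g & A_n,\,B_n,\,C_n & D_n,\ n\text{ odd} & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
V & \text{vector} & \text{half-spin} & \mathbf{7} & \mathbf{26} & \mathbf{27} & \mathbf{56} & \mathbf{248}
\end{array}
\]
For $D_n$ with $n$ even there is a complete family of two weights, one from each half-spin module, and there is none with one weight.
\end{lemma}
\begin{prf}
Choose $c\in\C$ such that $\operatorname{Re}(c\,\alpha(\bL))\ne0$ for all roots $\alpha$. On the weights of $V$, the function $\nu\mapsto\operatorname{Re}(c\,\nu(\bL))$ has a positive maximum, attained at a single weight, which is extremal. So every $V$ has an admissible weight $\om$.

In types $A_n$, $B_n$, $C_n$ the element $\sigma$ permutes the nonzero weights of the vector module transitively, and the claim follows.

For $G_2$, $F_4$, $E_8$ the characteristic polynomial of $\sigma$ is the cyclotomic polynomial $\phi_h$. It is irreducible over $\mathbb{Q}$, so the orbit of any nonzero weight spans $\fa^*$.

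For $E_6$ and $E_7$ the characteristic polynomials are $\phi_{12}\phi_3$ and $\phi_{18}\phi_2$. As $\om(\bL)\ne0$, the span of the orbit contains $\ker\phi_h(\sigma)$. If it is not all of $\fa^*$, then $\phi_h(\sigma)\om=0$. Now $\sigma\om\equiv\om$ modulo the root lattice, and $\phi_{12}(1)=\phi_{18}(1)=1$. So $\om$ would lie in the root lattice, which is false for the weights of $\mathbf{27}$ and $\mathbf{56}$.

For $D_n$ choose the usual orthonormal basis of $\fa^*$ so that $\sigma$ acts by $\epsilon_1\mapsto\epsilon_2\mapsto\dots\mapsto\epsilon_{n-1}\mapsto-\epsilon_1$ and $\epsilon_n\mapsto-\epsilon_n$. Then $\epsilon_n(\bL)=0$, and the numbers $\epsilon_k(\bL)=\zeta^{1-k}\epsilon_1(\bL)$, $k<n$, lie in an open half-plane. In a half-spin module the sign of $\epsilon_n$ in a weight is determined by the other signs. Therefore $\om_\pm=\frac12(\epsilon_1+\dots+\epsilon_{n-1}\pm\epsilon_n)$ are admissible. They form a complete family, because $\om_+-\om_-=\epsilon_n$ and $(1-\sigma)(\om_++\om_-)=2\epsilon_1$. If $n$ is odd, then $(1+\sigma^{n-1})\om_+=\epsilon_n$, so $\om_+$ suffices. If $n$ is even, the eigenvalue $-1$ of $\sigma$ is double, so one orbit cannot span.
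\end{prf}

\begin{lemma}\label{lem-bij}
If $\om$ is admissible, then $\xi^*E\xi=\ka/h$, and the maps
\begin{align*}
\ker v^*\oplus\C&\to V, & (s,\ell)&\mapsto(\ka-\bL)s-\ell E\xi,\\
V^*\oplus\C&\to V^*\oplus\C, & (t,\ell)&\mapsto\bigl(t(\ka-\bL)-\ell\,\xi^*E,\ tE\xi\bigr)
\end{align*}
are bijective.
\end{lemma}
\begin{prf}
The first claim follows from $hE=\bL-[\rv,\bL]$. Let $(s,\ell)$ be in the kernel of the first map. Applying $\xi^*$ gives $\ell=0$. Then $s\in\C\xi$ because $\ka$ is simple, and $v^*s=0$ forces $s=0$. The second map is injective for the same reason, and the dimensions agree.
\end{prf}

\section{A hierarchy represented by scalar operators}

\subsection{Construction of the Lax operator and of the flows}

Fix an admissible weight $\om$ and put $p=D/\ka$. We say that a column $Z\in V\otimes\mD$ has \emph{order $m$ and symbol $s$} if $Z_i=s_ip^{m+i}+(\text{lower terms})$ for all $i$. A row $Z\in V^*\otimes\mD$ has order $m$ and symbol $t$ if $Z_i=t_ip^{m-i}+(\text{lower terms})$ for all $i$.

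\begin{prop}\label{prop-L}
There are a unique operator $L=p^h+\cdots\in\mD$, a unique column $S$ of order $0$ and symbol $\xi$, and a unique row $T$ of order $h-1$ and symbol $h\xi^*/\ka$, such that
\begin{equation}\label{LST}
MS=ESL,\quad v^*S=1,\qquad TM=LTE,\quad TES=1 .
\end{equation}
The coefficients of $L$ lie in $\mA$.
\end{prop}
\begin{prf}
Write $S_i=\sum_{k\ge0}s_{k,i}\,p^{i-k}$, $s_k=\sum_is_{k,i}$ and $L=\sum_{k\ge0}\ell_kp^{h-k}$. Compare the coefficients of $p^{i+1-k}$ in the $V_i$-components of $MS=ESL$. For $k=0$ we get $(\ka-\bL)\xi=0$, which holds. For $k\ge1$ we get
\[
(\ka-\bL)s_k-\ell_kE\xi=\bigl(\text{a differential polynomial in } q \text{ and in } s_{k'},\ell_{k'},\ k'<k\bigr),
\]
while $v^*S=1$ means $v^*s_k=0$. By Lemma \ref{lem-bij} this determines $s_k$ and $\ell_k$. They have weight $k$.

In the same way the second map of Lemma \ref{lem-bij} yields a unique pair $T$, $\tilde L=p^h+\cdots$ with $TM=\tilde LTE$ and $TES=1$. Then $\tilde L=\tilde LTES=TMS=TESL=L$.

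A gauge transformation $N$ fixes $v^*$ and commutes with $E$. So it carries the solution $(L,S,T)$ to the solution $(L,NS,TN^{-1})$, and $L$ is gauge invariant by uniqueness.
\end{prf}

The same recursion proves uniqueness when $q$ has coefficients in any commutative differential $\C$-algebra. Let $P=p+\cdots$ be the $h$-th root of $L$. Define the $\g$-equivariant map $\pr:\End V\to\g$ by $(\pr A|y)=\tr(Ay)$ for $y\in\g$. For $X\in\mD$ and $k>0$ put
\begin{equation}\label{R}
\nabla(X)=\pr\res(SXT)\in\g\otimes\mB,\qquad
R^\om_k=\sum_{m\in\Z}\ld^m\,\nabla(P^kL^{-m-1}).
\end{equation}
The terms with $m\gg0$ vanish for reasons of order. For a series $R$ in $\ld$, we write $R_{(m)}$ for the coefficient of $\ld^m$, $R_+$ for the polynomial part, and $R_-=R-R_+$.

\begin{lemma}\label{lem-R}
The series $\tilde R_k=\sum_m\ld^m\res(SP^kL^{-m-1}T)$ and $R_k^\om=\pr\tilde R_k$ commute with $\mL$. At $q=0$ they take the values
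\[
\tilde R_k=\sum_{z^h=\ld}z^k\xi(z)\xi^*(z),\qquad R^\om_k=\Ld^\om_k .
\]
\end{lemma}
\begin{prf}
By \eqref{LST} we have $[M,SP^aT]=[E,SP^aLT]$ for all $a\in\Z$. Taking residues gives $[M,\res SP^aT]=[E,\res SP^aLT]$, which says that $[\mL,\tilde R_k]=0$. Since $\pr$ is equivariant, also $[\mL,R^\om_k]=0$.

At $q=0$ the solution of \eqref{LST} is $P=p$, $S=\xi(p)$, $T=\frac h\ka p^{h-1}\xi^*(p)$. As $\res p^{-1}=\ka$, the coefficient of $\ld^m$ in $\tilde R_k$ is $h$ times the coefficient of $z^{hm}$ in $z^k\xi(z)\xi^*(z)$. This is the first formula. It shows that $R^\om_k|_{q=0}$ has degree $k$ and commutes with $\Ld$. By \eqref{eigen} its pairing with $X\in\fs^{-k}$ equals $h\,\om(\bar X)$, and we conclude by \eqref{Lom}.
\end{prf}

Let $R=R^\om_k$. It follows from the lemma that $[R_+,\mL]=[R_{(-1)},E]\in\fb\otimes\mB$. Hence there is a derivation $\p^\om_k$ of $\mB$, commuting with $D$, such that
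\begin{equation}\label{flow}
\p^\om_k\mL=[R_+,\mL],\qquad\text{that is,}\qquad\p^\om_kq=[E,R_{(-1)}]=[M,R_{(0)}].
\end{equation}

\begin{thm}\label{thm-lax}
Let $\om$ and $\om'$ be admissible weights, possibly of different modules, and mark the objects attached to $\om'$ by a prime. Then
\begin{equation}\label{lax}
\p^\om_kL'=[B^{\om',\om}_k,L'],\qquad
B^{\om',\om}_k=\sum_{m\ge0}v'^*\,\nabla(P^kL^{-m-1})\,S'L'^m ,
\end{equation}
and $B^{\om',\om}_k$ has coefficients in $\mA$. For $\om'=\om$ it is the operator $\Pi(P^k)$ of \eqref{intro-lax}.
\end{thm}
\begin{prf}
Write $\p=\p^\om_k$, $R=R^\om_k$, $B=B_k^{\om',\om}$, and drop the primes. Let matrix differential operators that are polynomial in $\ld$ act on columns, with $\ld$ acting as right multiplication by $L$. Denote this action by a dot. Then
\[
\mL\cdot Z=MZ-EZL,\qquad \mL\cdot S=0,\qquad B=v^*(R_+\cdot S).
\]
Applying $\p$ to $\mL\cdot S=0$ and using \eqref{flow}, we get $\mL\cdot(\p S-R_+\cdot S)=ES\,\p L$. Moreover $\mL\cdot(SB)=ES[L,B]$. So $Z=\p S-R_+\cdot S+SB$ and $C=\p L-[B,L]$ satisfy
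\[
MZ-EZL=ESC,\qquad v^*Z=0 .
\]
Suppose that $(Z,C)\ne0$. Then for some $m$ the column $Z$ has order $m$ and symbol $s$, and $C=\ell p^{m+h}+\cdots$, with $(s,\ell)\ne0$. The leading terms give $(\ka-\bL)s=\ell E\xi$ and $v^*s=0$, contrary to Lemma \ref{lem-bij}. Thus $C=0$.

Under a gauge transformation $N$ we have $\nabla(X)\mapsto N\nabla(X)N^{-1}$ for $X=P^kL^{-m-1}$, and $S\mapsto NS$. Since $v^*N=v^*$, the operator $B$ is invariant.
\end{prf}

\subsection{Bihamiltonian structure and coordinates}

The gradient $\delta\mH/\delta q\in\g\otimes\mB$ of a local functional is defined, modulo $\fn\otimes\mB$, by $\delta\mH=\int(\delta\mH/\delta q\,|\,\delta q)\,\mathrm{d}x$. The two Hamiltonian structures of \cite{DS} assign to $\mH$ the vector fields $[E,\delta\mH/\delta q]$ and $[M,\delta\mH/\delta q]$, taken modulo infinitesimal gauge transformations.

\begin{thm}\label{thm-ham}
The functional $\mH^\om_k=-\frac hk\int\res P^k\,\mathrm{d}x$ has the gradient $\nabla(P^{k-h})$, and
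\[
\p^\om_kq=\Bigl[E,\frac{\delta\mH^\om_{k+h}}{\delta q}\Bigr]=\Bigl[M,\frac{\delta\mH^\om_k}{\delta q}\Bigr].
\]
\end{thm}
\begin{prf}
Vary $MS=ESL$ and multiply by $T$ on the left. By \eqref{LST} we obtain $\delta L=-T\,\delta q\,S+[L,TE\,\delta S]$. Hence
\[
\delta\mH^\om_k=-\int\res(P^{k-h}\delta L)\,\mathrm{d}x=\int\tr\bigl(\res(SP^{k-h}T)\,\delta q\bigr)\mathrm{d}x .
\]
So the gradient is $\nabla(P^{k-h})=(R^\om_k)_{(0)}$. As $\nabla(P^k)=(R^\om_k)_{(-1)}$, the second claim is \eqref{flow}.
\end{prf}

\begin{prop}\label{prop-gen}
Let $\om$ run over a complete family. Then the residues $\res P^k$, $0<k<h$, generate the differential algebra $\mA$. In particular, so do the coefficients of the operators $L$.
\end{prop}
\begin{prf}
Put $q=\sum u_i\gamma_i$. The element $\res P^k\in\mA$ has weight $k+1$, and the gradient of $\mH^\om_k$ at $q=0$ is $(\Ld^\om_k)_{(0)}$ by Theorem \ref{thm-ham} and Lemma \ref{lem-R}. Therefore
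\[
-\frac hk\res P^k=\sum_{m_i=k}\bigl((\Ld^\om_k)_{(0)}\big|\gamma_i\bigr)u_i+\bigl(\text{a differential polynomial in the } u_i \text{ with } m_i<k\bigr).
\]
The elements $\Ld^\om_k$ span $\fs^k$. By induction on $k$, it is enough to show that $(X_{(0)}|\gamma_i)$ is a nondegenerate pairing of $\fs^k$ with the span of the $\gamma_i$ with $m_i=k$. These two spaces have the same dimension.

An element $X\in\fs^k$ has the form $X_{(0)}+\ld X_{(1)}$, where $X_{(0)}\in\g^k$, $X_{(1)}\in\g^{k-h}$ and $[I,X_{(0)}]=0$. Thus $X_{(0)}$ is orthogonal to $[I,\fn]$. If it is also orthogonal to the $\gamma_i$, it is zero. Then $\bar X=X_{(1)}$ is a nilpotent element of $\fa$, so $X=0$.
\end{prf}

\section{Drinfeld-Sokolov hierarchies and the scalar Lax equations}

\subsection{Identification of the flows}

We recall the definition of the hierarchy from \cite{DS}. There are series $U$ and $H$ of negative principal degree, with values in $\g((\ld^{-1}))$ and in the completion of $\fs$ respectively, such that $\Theta=e^U$ satisfies
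\[
\Theta^{-1}\mL\,\Theta=D-\Ld-H .
\]
Their coefficients lie in $\mB$ and vanish at $q=0$. Put $R_j=\Theta\Ld_j\Theta^{-1}$. The equations
\begin{equation}\label{DS}
\frac{\p\mL}{\p t_j}=[(R_j)_+,\mL],\qquad j\in J,
\end{equation}
define commuting derivations of $\mB$ that preserve $\mA$. Their restrictions to $\mA$ form the Drinfeld-Sokolov hierarchy of $\g$, and $\p/\p t_1=D$ on $\mA$.

\begin{lemma}\label{lem-uniq}
Let $Z$ be a Laurent series in $\ld^{-1}$ with coefficients in $\End V\otimes\mB$. If $[\mL,Z]=0$ and $Z|_{q=0}=0$, then $Z=0$.
\end{lemma}
\begin{prf}
The series $\tilde Z=\Theta^{-1}Z\Theta$ satisfies $\tilde Z_x=[\Ld+H,\tilde Z]$. Let $\tilde Z^d$ be its component of top principal degree. Then $[\Ld,\tilde Z^d]=0$ and $\tilde Z^d_x=[\Ld,\tilde Z^{d-1}]$. So $\tilde Z^d_x$ lies both in the kernel and in the image of $\ad\Ld$, and it vanishes because $\Ld$ is semisimple. Hence $\tilde Z^d$ is constant, and equal to its value $0$ at $q=0$.
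\end{prf}

\begin{thm}\label{thm-main}
Let $\g$ be any simple Lie algebra.
\begin{itemize}
\item[i)] For every admissible weight $\om$ and every $k>0$,
\begin{equation}\label{ident}
R^\om_k=\sum_{|j|=k}\om(\bL_{-j})R_j,\qquad \p^\om_k=\sum_{|j|=k}\om(\bL_{-j})\frac{\p}{\p t_j}.
\end{equation}
\item[ii)] Let $\om,\om'$ run over a complete family. Then the scalar Lax equations \eqref{lax} are equivalent to the full Drinfeld-Sokolov hierarchy of $\g$.
\item[iii)] Suppose $\g\ne D_{2m}$, and take the weight $\om$ of Lemma \ref{lem-complete}. Then all the constants $c_j=\om(\bL_{-j})$ are nonzero, and the full hierarchy is equivalent to the equations \eqref{intro-lax} for the single operator $L$.
\end{itemize}
\end{thm}
\begin{prf}
By Lemma \ref{lem-R}, the two sides of the first formula in \eqref{ident} commute with $\mL$ and agree at $q=0$. They are equal by Lemma \ref{lem-uniq}. Comparing \eqref{flow} with \eqref{DS} gives the second formula.

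For a complete family the $\Ld^\om_k$ span $\fs^k$, so the flows $\p^\om_k$ and the flows $\p/\p t_j$ have the same linear span. By Theorem \ref{thm-lax}, every solution of the hierarchy solves \eqref{lax}. Conversely, the $u_i$ are differential polynomials in the coefficients of the operators $L'$ by Proposition \ref{prop-gen}. So \eqref{lax} determines their time derivatives, which must be those of the hierarchy. This proves ii), and iii) is the case of a family with one member.
\end{prf}

\begin{rmk}
In the vector module of $D_n$ the weight $\epsilon_1$ is admissible. Eliminating $S$ from \eqref{LST}, as in \cite{DS}, gives the operator \eqref{LD} up to normalization. With $\om'=\epsilon_1$ and $\om=\om_\pm$, formula \eqref{lax} is a Lax equation for this operator along every flow. This includes the series for which the second square root of \cite{LWZ} was introduced.
\end{rmk}

\subsection{Tau structure and a truncation formula}

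The tau function of a solution is defined, up to the exponential of an affine function of the times, by \cite{Wu,BDY}
\begin{equation}\label{tau}
\frac{\p^2\log\tau}{\p t_i\,\p t_j}=\res_\ld\bigl(\p_\ld(R_i)_+\,\big|\,R_j\bigr),\qquad x=t_1 .
\end{equation}

\begin{prop}
For every admissible weight $\om$ we have
\begin{align}
\p_x\p^\om_k\log\tau&=\res\tr(ESP^kT),\label{tau-res}\\
\p^\om_k\p^\om_l\log\tau&=\sum_{m\ge1}m\,\bigl(\nabla(P^kL^{-m-1})\,\big|\,\nabla(P^lL^{m-1})\bigr).\nonumber
\end{align}
The right-hand side of \eqref{tau-res} is a tau-symmetric density of the functional $\int\res P^k\,\mathrm{d}x$.
\end{prop}
\begin{prf}
Substitute \eqref{ident} and \eqref{R} into \eqref{tau}, and note that $\p_\ld(R_1)_+=E$. Tau symmetry is the equality of mixed derivatives of $\p_x\log\tau$. Finally, $\res\tr(ESP^kT)$ is congruent to $\res(P^kTES)=\res P^k$ modulo $D\mB$.
\end{prf}

If all the admissible weights of $V$ are used together, the second operator of the Lax pair takes a form close to \eqref{GD}. Let $\om_1,\dots,\om_r$ represent their $\sigma$-orbits, with corresponding operators $L_b,P_b,S_b,T_b$.

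\begin{prop}\label{prop-trunc}
Suppose that every weight $\nu$ of $V$ with $\nu(\bL_j)\ne0$ is admissible. Then
\begin{equation}\label{trunc}
\frac{\p L_a}{\p t_j}=[B_{a,j},L_a],\qquad B_{a,j}=\Bigl(\sum_{b=1}^r\om_b(\bL_j)P_b^{|j|}T_b\Bigr)_+ES_a .
\end{equation}
The hypothesis holds for all $j$ in the modules $\mathbf{7}$, $\mathbf{26}$, $\mathbf{248}$ of $G_2$, $F_4$, $E_8$, where $r=1,2,8$ respectively.
\end{prop}
\begin{prf}
Let $\tilde R_{b}$ be the series $\tilde R_{|j|}$ of Lemma \ref{lem-R} for the weight $\om_b$. At $q=0$ the sum $\sum_b\om_b(\bL_j)\tilde R_b$ is the spectral decomposition of $\Ld_j$, by \eqref{eigen} and the hypothesis. So this sum equals $R_j$ by Lemma \ref{lem-uniq}. The proof of Theorem \ref{thm-lax} gives the Lax equation with
\[
B_{a,j}=v^*\bigl((R_j)_+\cdot S_a\bigr)=\sum_b\om_b(\bL_j)\sum_{m\ge0}\res(Z_{b,m+1})\,S_aL_a^m,\qquad Z_{b,m}=P_b^{|j|}L_b^{-m}T_b .
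\]
By \eqref{LST} we have $Z_{b,m}E=Z_{b,m+1}M$, whose differential part reads $(Z_{b,m})_+E=(Z_{b,m+1})_+M+\res Z_{b,m+1}$. Therefore
\[
\res(Z_{b,m+1})S_aL_a^m=(Z_{b,m})_+ES_aL_a^m-(Z_{b,m+1})_+ES_aL_a^{m+1},
\]
and the sum over $m$ telescopes to \eqref{trunc}.

In the three modules named, the nonzero weights are extremal, and there are $6$, $24$, $240$ of them. The map $\nu\mapsto\nu(\bL)$ is injective on the weight lattice, because the characteristic polynomial of $\sigma$ is irreducible. So all nonzero weights are admissible.
\end{prf}

In the vector module of $A_n$ we have $r=1$, and $ES=Ev_+$ is a constant vector with $TEv_+=1$. In this case \eqref{trunc} and \eqref{tau-res} reduce to \eqref{GD}, up to a rescaling of the times.

\section{Wave functions and bilinear equations}

In this section $\g$ is simply laced.

\subsection{The wave function}

The affine algebra acts in modules of level one by operators $y(k)$, $y\in\g$, with $[y(k),y'(l)]=[y,y'](k+l)+k\delta_{k+l,0}(y|y')$. Let $F$ be the basic module, $|0\ra$ its vacuum vector and $\la0|$ the dual covector. Let $\sd$ be the operator with $\sd|0\ra=0$ and $[y(k),\sd]=k\,y(k)$. For minuscule $V$, let $F_V$ be the integrable module of level one with top component $V$, and let $\la v^*|$ be the covector dual to its highest weight vector $v_+$.

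These modules are irreducible under the Heisenberg algebra $[\Ld_i,\Ld_{-j}]=|j|\delta_{ij}$, see \cite[Ch.~14]{Kac}. We identify them with $\C[t_j\mid j\in J]$ by sending $w$ to $\la0|e^{t\Ld}w\ra$, respectively $\la v^*|e^{t\Ld}w\ra$, where $t\Ld=\sum t_j\Ld_j$. Their completions in the principal gradation are then $\C[[t]]$. For $\om\in\fa^*$ put
\[
\eta_\om=\sum_{j\in J}\om(\bL_j)t_jz^{|j|},\qquad
\Gamma_\om(z)=e^{\eta_\om}\exp\Bigl(-\sum_{j\in J}\frac{\om(\bL_{-j})}{|j|\,z^{|j|}}\frac{\p}{\p t_j}\Bigr).
\]
By \cite[Lemma 14.5]{Kac}, an operator series $X(z)$ that satisfies
\begin{equation}\label{vertex}
[\Ld_{\pm j},X(z)]=\om(\bL_{\pm j})z^{\pm|j|}X(z),\qquad j\in J,
\end{equation}
equals $\Gamma_\om(z)$ times the constant term of $X(z)\cdot1$.

With dual bases $y_a,y^a$ of $\g$, the Kac-Wakimoto equation \cite{KW} is
\begin{equation}\label{KW}
\Omega(\tau\otimes\tau)=0,\qquad\Omega=\sum_{a,k}y_a(k)\otimes y^a(-k)-\sd\otimes1-1\otimes\sd .
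\end{equation}
Put $G_-=\exp(\ld^{-1}\g[[\ld^{-1}]])$. We use the following known result.

\begin{prop}[\cite{KW,HM,Wu}]\label{prop-known}
For $\tau\in\C[[t]]$ with $\tau(0)=1$, the following are equivalent:
\begin{itemize}
\item[a)] $\tau$ satisfies \eqref{KW};
\item[b)] $\tau\in G_-|0\ra$;
\item[c)] $\tau$ is a tau function of a formal power series solution of the Drinfeld-Sokolov hierarchy.
\end{itemize}
In this case $e^{t\Ld}\tau=\tau(t)W^{-1}|0\ra$ with $W=W(t)\in G_-$. The solution is given by $\mL=W(D-\Ld)W^{-1}$, and we have $R_j=W\Ld_jW^{-1}$ and $\p W/\p t_j=-(R_j)_-W$.
\end{prop}
In the completed module, a)$\Rightarrow$b) is seen by induction on the degree. If $\tau=|0\ra+w+\cdots$ with $w$ homogeneous, applying $1\otimes\la0|$ to \eqref{KW} shows that $\sd w$, and hence $w$, lies in $\ld^{-1}\g[\ld^{-1}]\,|0\ra$. So $w$ can be removed by an element of $G_-$.

For such a solution and an admissible weight $\om$, put $\ld=z^h$ and
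\[
\Psi=W\xi(z)e^{\eta_\om},\qquad\psi=v^*\Psi=\bigl(1+O(z^{-1})\bigr)e^{\eta_\om}.
\]
Then $\mL\Psi=0$ and $\p\Psi/\p t_j=(R_j)_+\Psi$. Let pseudo-differential operators act by $D^me^{\eta_\om}=(\ka z)^me^{\eta_\om}$. There are a unique column that sends $\psi$ to $\Psi$ and a unique scalar operator that sends $\psi$ to $z^h\psi$. They satisfy the first two equations of \eqref{LST} and have the prescribed leading terms, so they are $S$ and $L$. Hence
\[
L\psi=z^h\psi,\qquad\p^\om_k\psi=\Pi(P^k)\psi .
\]

For minuscule $V$ we need the vertex operators of the weight lattice \cite{FK,DL}. They give series in integer powers of $\ld$,
\[
Y(v,\ld):F\to F_V,\qquad Y^\dagger(\check v,\ld):F_V\to F ,
\]
which are linear in $v\in V$ and in $\check v\in V^*$ and have the following properties. Both satisfy $[y(k),Y(v,\ld)]=\ld^kY(yv,\ld)$. The coefficient of $\ld^m$ raises the homogeneous degree by $m$, top components having degree $0$. Finally,
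\begin{equation}\label{2pt}
Y(v,\ld)|0\ra=v+O(\ld),\qquad
\la0|Y^\dagger(\check v,\ld)Y(v,\mu)|0\ra=\la\check v,v\ra\,(1-\mu/\ld)^{-(\varpi|\varpi)}.
\end{equation}
We use the same letters for the operators attached to $V^*$. Every weight $\om$ of $V$ is extremal. By \eqref{eigen} and \eqref{vertex},
\begin{equation}\label{YG}
Y(\xi(z),z^h)=\Gamma_\om(z),\qquad Y(\xi^*(z),z^h)=z^{-2\Delta}\,\xi^*(v_-)\,\Gamma_{-\om}(z),
\end{equation}
where evaluation at $v_-$ serves as the highest weight coordinate on $V^*$.

\begin{thm}\label{thm-sato}
If $V$ is minuscule, then $\psi=\Gamma_\om(z)\tau/\tau$. If $V$ is the adjoint module, then $\psi=(\ka z)^{-1}\p_x\bigl(\Gamma_\om(z)\tau/\tau\bigr)$.
\end{thm}
\begin{prf}
In the minuscule case, $WY(v,\ld)W^{-1}=Y(Wv,\ld)$ and $\la v^*|W^{-1}=\la v^*|$. Therefore
\[
\Gamma_\om(z)\tau=e^{\eta_\om}\tau(t)\la v^*|Y(\xi(z),\ld)W^{-1}|0\ra=e^{\eta_\om}\tau(t)\,v^*W\xi(z)=\tau(t)\psi .
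\]

In the adjoint case put $\mJ(y,\ld)=\sum_my(m)\ld^{-m-1}$, so that
\begin{equation}\label{current}
[y'(k),\mJ(y,\ld)]=\ld^k\mJ([y',y],\ld)+k\ld^{k-1}(y'|y).
\end{equation}
For $X\in\fs^k$ we have $h\ld\p_\ld X=kX-[\rv,X]$ and $(X|\xi(z))=0$. It follows that
\[
X(z)=\mJ(\xi(z),\ld)-(\rv|\xi(z))/(h\ld)
\]
satisfies \eqref{vertex}. Thus $X(z)=b(z)\Gamma_\om(z)$ for a scalar $b(z)$. Next,
\[
\la0|\Ld=\la0|E(1),\qquad\la0|E(1)W^{-1}=\la0|E(1)+(\p_x\log\tau)\la0| ,
\]
and $WX(z)W^{-1}$ differs from $\mJ(W\xi(z),\ld)$ by a scalar. Hence
\[
\p_x\bigl(X(z)\tau\bigr)=e^{\eta_\om}\tau\,\la0|E(1)X(z)W^{-1}|0\ra
=e^{\eta_\om}\tau\,(E|W\xi(z))+(\p_x\log\tau)\,X(z)\tau .
\]
As $(E|\cdot)=(E|\xi)v^*$, this says that $\p_x(X(z)\tau/\tau)=(E|\xi)\psi$, where $(E|\xi)\ne0$. The case $\tau=1$ gives $b(z)=(E|\xi)/(\ka z)$.
\end{prf}

\subsection{The bilinear equation of a minuscule module}

Let $V$ be minuscule. For a weight $\om$ of $V$ put
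\[
a_\om=\prod_{(\alpha|\om)=1}\alpha(\bL)^{-1},
\]
where $\alpha$ runs over the roots. The product has $2(\rv|\varpi)=2\Delta$ factors.

\begin{lemma}\label{lem-a}
For the covector $\xi^*$ attached to $\om$ we have $\xi^*(v_-)=c\,a_\om$, where $c\ne0$ does not depend on $\om$.
\end{lemma}
\begin{prf}
We use the notation of the proof of Lemma \ref{lem-ext}, and weights with respect to $\fh$. We have $\xi^*=\varphi N^{-1}$ with $\varphi=v^*N_K^{-1}$. So $\xi^*(v_-)=f(K)$, where $f(K)=\varphi(v_-)$ is a rational function on $\fh$ with poles only on root hyperplanes.

From $\varphi(I+K)=\varpi(K)\varphi$ we get $\varphi(v_\nu)=\varphi(Iv_\nu)/(\varpi-\nu)(K)$ for a weight vector $v_\nu$ with $\nu\ne\varpi$. Hence $f$ is a linear combination of products of $2\Delta$ factors $(\varpi-\nu)(K)^{-1}$ with distinct $\nu$. If $\varpi-\nu$ is proportional to a positive root $\alpha$, then $\nu$ is the reflection of $\varpi$ in $\alpha$, so $\nu=\varpi-\alpha$ and $(\alpha|\varpi)=1$. Thus $f(K)\prod_{(\alpha|\varpi)=1}\alpha(K)$ is a polynomial of degree zero, that is, a constant $c$. It is nonzero by Lemma \ref{lem-ext} applied to $V^*$. Conjugation by $NN_K$ takes $(K,\varpi)$ to $(\bL,\om)$, which gives the claim.
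\end{prf}

\begin{thm}\label{thm-bil}
Let $V$ be minuscule, and let $\tau\in\C[[t]]$ with $\tau(0)=1$. Then $\tau$ is a tau function of the Drinfeld-Sokolov hierarchy of $\g$ if and only if
\begin{equation}\label{bil}
\res_z\,z^{h(m+1)-1-2\Delta}\sum_\om a_\om\,\Gamma_\om(z)\tau(t)\;\Gamma_{-\om}(z)\tau(t')=0\quad\text{for all }m\ge0,
\end{equation}
where $\om$ runs over the weights of $V$.
\end{thm}
\begin{prf}
Let $v_a$ and $v^a$ be dual bases of $V$ and $V^*$. The series
\[
\mC(\ld)=\sum_aY(v_a,\ld)\otimes Y(v^a,\ld)
\]
commutes with the diagonal action of the affine algebra. Computing it in the dual bases $\xi(z)$, $\xi^*(z)$ by means of \eqref{YG} and Lemma \ref{lem-a}, we find
\[
\mC(z^h)=c\,z^{-2\Delta}\sum_\om a_\om\Gamma_\om(z)\otimes\Gamma_{-\om}(z).
\]
So \eqref{bil} says that $\mC(\ld)(\tau\otimes\tau)$ has no negative powers of $\ld$. This is true for $\tau=|0\ra$ by \eqref{2pt}, hence for all $\tau\in G_-|0\ra$. By Proposition \ref{prop-known}, the condition is necessary.

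We turn to sufficiency. Each coefficient of $\mC(\ld)$ is homogeneous in the principal gradation, and the homogeneous components of $\tau\otimes\tau$ are symmetric tensors. By Proposition \ref{prop-known} it is enough to prove the following statement: if $w\in F\otimes F$ is symmetric and $\mC(\ld)w$ has no negative powers, then $\Omega w=0$.

Put $\Phi(\check v,v;\ld,\mu)=(1-\mu/\ld)^{(\varpi|\varpi)}Y^\dagger(\check v,\ld)Y(v,\mu)$. Then
\begin{equation}\label{ward}
[y(k),\Phi(\check v,v)]=\ld^k\Phi(y\check v,v)+\mu^k\Phi(\check v,yv),\qquad\la0|\Phi(\check v,v)|0\ra=\la\check v,v\ra .
\end{equation}
Since $F$ and its graded dual are generated by $|0\ra$ and $\la0|$, these relations determine all matrix elements of $\Phi$, and show that they are Laurent polynomials in $\ld$ and $\mu$. In particular
\begin{equation}\label{sym}
\Phi(\check v,v;\ld,\mu)=\Phi(v,\check v;\mu,\ld),
\end{equation}
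where the right-hand side is built from $V^*$. Now consider
\begin{align*}
\Xi(\ld,\mu)&=\sum_{a,b}\Phi(v^b,v_a;\ld,\mu)\otimes\Phi(v_b,v^a;\ld,\mu)\\
&=(1-\mu/\ld)^{2(\varpi|\varpi)}\Bigl(\sum_bY^\dagger(v^b,\ld)\otimes Y^\dagger(v_b,\ld)\Bigr)\mC(\mu).
\end{align*}
The second line shows that $\Xi w$ has no negative powers of $\mu$. By \eqref{sym} there is a similar factorization whose last factor is $\mC(\ld)$ with the two tensor factors exchanged. As $w$ is symmetric, $\Xi w$ has no negative powers of $\ld$ either. So the components of $\Xi w$ are polynomials in $\ld$ and $\mu$.

Expand $\Phi=\sum_{i\ge0}(\ld-\mu)^i\Phi_i(\mu)$ and $\Xi=\sum_{i\ge0}(\ld-\mu)^i\Xi_i(\mu)$. We have shown that $\Xi_2(\mu)w$ has no negative powers. It remains to compute $\Xi_2$. The expansion of \eqref{ward} determines the $\Phi_i$ one after another. Comparing with \eqref{current} we find
\[
\Phi_0(\check v,v)=\la\check v,v\ra,\qquad\Phi_1(\check v,v)=\mJ(y_{\check v,v},\mu),\qquad\text{where }(y|y_{\check v,v})=\la y\check v,v\ra .
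\]
Let $d_V>0$ be defined by $\tr_V(yy')=d_V(y|y')$. The operator $Z=\sum_a\Phi_2(v^a,v_a)$ satisfies
\[
[y(k),Z]=d_V\,k\mu^{k-1}\mJ(y,\mu),\qquad\la0|Z|0\ra=0 .
\]
So the coefficient of $\mu^{-2}$ in $Z$ is $d_V\sd$, and the same holds for $V^*$. The remaining contribution to $\Xi_2$ is
\[
\sum_{a,b}\Phi_1(v^b,v_a)\otimes\Phi_1(v_b,v^a)=-d_V\sum_a\mJ(y_a,\mu)\otimes\mJ(y^a,\mu).
\]
Altogether, the coefficient of $\mu^{-2}$ in $\Xi_2(\mu)$ is $-d_V\Omega$. Hence $\Omega w=0$.
\end{prf}

Weights in the same $\sigma$-orbit contribute equally to \eqref{bil}, as one sees by the substitution $z\mapsto\zeta z$. For the vector module of $A_n$ there is one orbit, and \eqref{bil} is the reduced KP equation. For the vector module of $D_n$ there are two orbits, of lengths $h$ and $2$, with
\[
a_{\epsilon_1}=\frac{2}{h\ka^h},\qquad a_{\epsilon_n}=-\frac1{\ka^h},\qquad\ka=\epsilon_1(\bL).
\]
After a rescaling of the times, \eqref{bil} is then the $(2n-2,2)$-reduction of the two-component BKP equation studied in \cite{DJKM,LWZ}.

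For the module $\mathbf{27}$ of $E_6$, the equation has three terms, from orbits of lengths $12,12,3$, and the power of $z$ in \eqref{bil} is $z^{12m-5}$. For the module $\mathbf{56}$ of $E_7$, it has four terms, from orbits of lengths $18,18,18,2$, and the power is $z^{18m-10}$.

\section{Conclusion}

Theorems \ref{thm-main} and \ref{thm-bil}, together with Proposition \ref{prop-known}, extend the comparison of hierarchies in \cite{LWZ} as follows.

\begin{thm}
For every simple Lie algebra $\g$, the following hierarchies are equivalent:
\begin{itemize}
\item[i)] the Drinfeld-Sokolov hierarchy of $\g$;
\item[ii)] the scalar Lax equations \eqref{lax} of a complete family, which can be chosen to have one member if $\g\ne D_{2m}$, and two members otherwise.
\end{itemize}
If $\g$ is simply laced, then on formal power series solutions they are also equivalent to
\begin{itemize}
\item[iii)] the Kac-Wakimoto equation \eqref{KW};
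\item[iv)] the bilinear equation \eqref{bil} of any minuscule module, provided $\g\ne E_8$.
\end{itemize}
\end{thm}
The equivalence of i) and iii) is due to \cite{HM,Wu}. What is added here is ii) in all types, and iv) for all minuscule modules.

We have not treated the twisted affine algebras, or vertices other than $c_0$. It would also be useful to characterize the operators $L$ of exceptional type by explicit identities, in the way that the symmetry $L^*=DLD^{-1}$ singles out the orthogonal types.

\end{document}
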